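\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\PSPACE}{\textbf{PSPACE}}
\newcommand{\xs}{\operatorname{xs}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\conf}[2]{\langle #1,#2\rangle}
\newenvironment{summary}{\begin{quote}\small\itshape}{\end{quote}}

\title{Exclusive Graph Searching Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph searching asks how many searchers are needed to catch an invisible and arbitrarily fast intruder in a network. In the \emph{exclusive} game of Blin, Burman and Nisse, searchers can only slide along edges, and no two may share a vertex. Computing the exclusive search number is known to be \NP-hard. However, recontamination helps in this game, and membership in \NP{} has remained open.

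We prove that the problem is \PSPACE-complete, even for graphs of bounded degree. Hence it is not in \NP, unless $\NP=\PSPACE$.

We also construct graphs of bounded degree, with $O(k^2)$ vertices and exclusive search number $k$, in which every optimal strategy must recontaminate an edge $2^{\Omega(k)}$ times. Finally, we observe that for maximum degree three the problem is only \NP-complete.
\end{abstract}

\section*{Introduction}

Teams of mobile agents are often asked to sweep a network of corridors or communication links and to certify that nobody is hiding in it. Graph searching is the standard model for this task. Since the intruder is invisible and fast, one thinks of him as a contamination that spreads through every unguarded vertex.

The classic games allow a searcher to be lifted and dropped anywhere, and let several searchers share a vertex. Physical robots may be able to do neither, and \emph{exclusive} graph searching forbids both~\cite{BBN}. A searcher who needs to get past a guard must then push that guard off its post, which may let the contamination back in. As a result, optimal strategies sometimes have to give up ground. This removes the usual reason why search problems belong to \NP, and no other reason has been found. We show that none exists, unless $\NP=\PSPACE$.

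Our method comes from Viglietta's thesis~\cite[Chapter~11]{Vig}, which proves that clearing a prescribed part of a polygon with rotating searchlights is \PSPACE-complete. There, the guards enact the moves of a constraint logic machine, not necessarily atomically, and any illegal step lets contamination into a region that was cleared earlier. By looking at the last moments when such regions were cleared, one extracts a legal computation from every successful schedule.

We follow this plan, but two ingredients must be replaced. First, Viglietta's contamination comes from corners that can never be cleared, whereas we must clear the whole graph. Our source of contamination is a grid that needs every searcher at once. Second, his guards are stationary, whereas our searchers are interchangeable and may go anywhere. We control them with \emph{rooms}, which can be cleared only before the machine starts, and which the one free searcher can enter or leave only by operating the machine.

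\subsection*{Structure and contributions}

Section~\ref{s:back} reviews earlier work, and Section~\ref{s:model} defines the game and puts it in a time-symmetric form. Section~\ref{s:hard} contains the main result, Theorem~\ref{t:main}: exclusive searching is \PSPACE-complete for graphs of bounded degree. In Section~\ref{s:cons} we derive an exponential lower bound on the amount of recontamination, and we treat maximum degree three.

\section{Background}\label{s:back}

\paragraph{Searching with jumps.}
Edge searching goes back to Parsons~\cite{Par}, and Megiddo et al.~\cite{Meg} proved it \NP-hard. LaPaugh~\cite{LaP} showed that some optimal strategy is always \emph{monotone}, i.e., never lets an edge be recontaminated, which places the problem in \NP. Bienstock and Seymour~\cite{BS} proved the same for \emph{mixed searching}, which has the clearing rules of the exclusive game but allows searchers to be placed, removed and stacked freely. See~\cite{Nis} for a survey.

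\paragraph{Exclusive searching.}
Blin, Burman and Nisse~\cite{BBN} showed that the exclusive game is not monotone, even in trees. They gave a polynomial time algorithm for trees, and proved that in graphs of bounded degree the exclusive and the classic search numbers are within a constant factor. Markou, Nisse and P\'erennes~\cite{MNP} proved that the problem is \NP-hard for planar graphs of maximum degree three, that it is polynomial for cographs, and that its monotone restriction is \NP-complete for split graphs. These results leave open whether the unrestricted problem is in \NP. To our knowledge, \NP-hardness is the strongest lower bound known so far.

\paragraph{Hardness beyond \NP.}
Some games with different rules are known to be \PSPACE-complete, such as the one defining DAG-width~\cite{AKR} and, very recently, Hunters and Rabbit~\cite{BM}. Closer to our argument is a theorem of Lokshtanov and Mouawad~\cite{LM}: reconfiguring independent sets, or equivalently vertex covers, of a bipartite graph is \NP-complete if tokens jump, and \PSPACE-complete if they slide. Our reduction also passes through vertex covers of a bipartite graph. In a search problem, however, neither the two ends of the reconfiguration nor the duty to maintain a cover is given, and both have to be forced.

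\section{Model definition}\label{s:model}

\begin{summary}
We describe the game in terms of vertices, in a form that is invariant under time reversal.
\end{summary}

All graphs to be searched are simple and connected, and have at least one edge.

\begin{definition}[exclusive strategy]
An \emph{exclusive strategy} places $k$ searchers on distinct vertices and then performs a sequence of \emph{slides}, each taking a searcher to an adjacent unoccupied vertex. Initially all edges are contaminated. An edge is cleared when a searcher slides along it or both its endpoints are occupied. It is recontaminated as soon as it shares an unoccupied endpoint with a contaminated edge. The strategy is \emph{winning} if all edges are clear at the end. The least $k$ admitting a winning strategy is denoted by $\xs(G)$.
\end{definition}

\textsc{Exclusive Search} is the problem of deciding, given $G$ and $k$, whether $\xs(G)\leqslant k$.

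All edges at an unoccupied vertex have the same status, which we attribute to the vertex itself. An edge is then contaminated exactly when it has a contaminated endpoint. If $R$ is the set of contaminated vertices and a searcher slides onto $v$, the new contaminated set is the union of the components of the unoccupied subgraph that meet $R\setminus\{v\}$.

\begin{definition}[state, sweep]
A \emph{state} is a partition $(S,R,B)$ of the vertices into \emph{occupied}, \emph{contaminated} and \emph{clear} ones, with no edge between $R$ and $B$. A step from $(S,R,B)$ to $(S',R',B')$ is \emph{legal} if $S'$ arises from $S$ by a slide and $R\cap B'=\emptyset$. A \emph{sweep} is a sequence of states $(S_t,R_t,B_t)$, for $0\leqslant t\leqslant T$, joined by legal steps, with $B_0=R_T=\emptyset$.
\end{definition}

\begin{lemma}\label{l:sweep}
The states of a winning strategy form a sweep, and the slides of a sweep form a winning strategy. Reading a sweep backwards, with $R$ and $B$ exchanged, gives a sweep, called its \emph{reversal}.
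\end{lemma}
\begin{proof}
The first and last claims follow from the definitions. For the second, suppose that the true contaminated set is contained in $R$ before a legal step onto $v$. We have $R\setminus\{v\}\subseteq R'$, and $R'$ is a union of components of $G-S'$. So the true contaminated set is contained in $R'$ after the step, and we conclude by induction.
\end{proof}

\begin{observation}\label{o:shift}
In a connected graph, any placement can be turned by slides into any other of the same size. Indeed, to vacate $u$ and occupy $w$, take a path from $u$ to $w$. Move its last searcher to $w$, the previous one to the vertex thus freed, and so on.
\end{observation}

A strategy can be guessed one slide at a time while storing a single state. By Savitch's theorem~\cite{Sav}, \textsc{Exclusive Search} is therefore in \PSPACE.

\section{\PSPACE-hardness for bounded degree}\label{s:hard}

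\begin{summary}
We encode a constraint logic machine in a graph of bounded degree. With a suitable number of searchers, the graph can be cleared if and only if the machine can go from one given configuration to another.
\end{summary}

\subsection*{Constraint logic and selections}

Take a simple cubic graph whose vertices are labeled AND or OR, with one \emph{output} edge marked at each AND vertex. An orientation is \emph{legal} if every OR vertex has an incoming edge, and at every AND vertex the output edge is incoming or both other edges are. Hearn and Demaine~\cite{HD} proved that it is \PSPACE-complete to decide whether one legal orientation can be turned into another by reversing one edge at a time, through legal orientations.

It is convenient to speak of formulas, as in~\cite{GKMP}. Call a CNF formula \emph{sparse} if each clause has two or three literals on distinct variables, and each literal occurs at most twice. For satisfying assignments $\alpha$ and $\beta$, let $\dist(\alpha,\beta)$ be the least number of single-variable flips leading from $\alpha$ to $\beta$ through satisfying assignments. With one variable per edge, an OR vertex is one clause of size three, and an AND vertex is two clauses of size two. Hence it is \PSPACE-hard to decide whether $\dist(\alpha,\beta)<\infty$ for a sparse formula.

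Fix a sparse formula, together with $\alpha$ and $\beta$. Give each variable two \emph{slots}, namely its two literals, and give each clause $C$ a slot $(C,\ell)$ for each literal $\ell\in C$. A \emph{selection} chooses one slot for each variable and each clause, in such a way that $\ell$ is chosen whenever $(C,\ell)$ is. The chosen literals thus form a satisfying assignment. Fix selections $\sigma$ and $\tau$ whose assignments are $\alpha$ and $\beta$. A \emph{switch} turns a selection into another one by changing the choice of at most one variable or clause.

\begin{lemma}\label{l:select}
If $r$ switches lead from $\sigma$ to $\tau$, then $\dist(\alpha,\beta)\leqslant r$. If $\dist(\alpha,\beta)<\infty$, then some sequence of switches leads from $\sigma$ to $\tau$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, consider a flip that makes $\ell$ false. A clause that has chosen $(C,\ell)$ contains a literal that is true after the flip. This literal is not $\neg\ell$, so it is also true before. Switch all such clauses to these literals, and then switch the variable. After the last flip, switch the clauses to agree with $\tau$.
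\end{proof}

\subsection*{Building blocks}

\paragraph{Cells.}
A \emph{cell} $c$ consists of a set $X_c$ of \emph{inner} vertices and a set $Y_c$ of \emph{outer} vertices, with all edges between the two sets. There are three kinds of cells:
\begin{itemize}
\item \emph{slots}, with $|X_c|=|Y_c|=2$;
\item \emph{doors}, with $|X_c|=|Y_c|=1$;
\item a single \emph{toll}, with no inner vertex and one outer vertex $y_0$.
\end{itemize}
In each slot and door we fix a perfect matching between $X_c$ and $Y_c$, and call matched vertices \emph{partners}. We will declare that certain cells \emph{precede} others. When $c$ precedes $c'$, we join every vertex of $Y_c$ to every vertex of $X_{c'}$.

\paragraph{Rooms.}
The slots and doors are partitioned into \emph{rooms}. The $m_i$ inner vertices of room $i$, together with three new \emph{private} vertices, form a clique $K_i$. Every room has one \emph{entrance door}, which no cell precedes.

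Each variable and each clause has a \emph{main room}, containing its slots, its entrance door and four \emph{exit doors}. One more slot $z$, which belongs to no selection, is put in the room of the first variable. The slots outside $\sigma$ (including $z$) and the exit doors are called \emph{late} cells.

\paragraph{Relays.}
A relay imitates a complete precedence relation while keeping degrees bounded. Given cells $w_1,\dots,w_p$ and $w_{p+1},\dots,w_q$, a \emph{relay} from the former to the latter consists of new rooms $L_1,\dots,L_q$. Room $L_h$ is said to be \emph{attached} to $w_h$, and it contains its entrance door and three more doors, called \emph{links}. The links of $L_h$ precede those of $L_{h+1}$. For $h\leqslant p$, the cell $w_h$ precedes the links of $L_h$. For $h>p$, the links of $L_h$ precede $w_h$.

\subsection*{Connections}

We let each slot $\ell$ precede all slots $(C,\ell)$, and we install three relays:
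\begin{enumerate}
\item from the toll and the entrance doors of the main rooms, to the late cells;
\item from the slots of $\tau$, to $z$;
\item from $z$, to the exit doors.
\end{enumerate}
Let $X$ be the union of all the cliques $K_i$, let $Y$ be the set of outer vertices, and let $H$ be the bipartite graph of all edges between $X$ and $Y$. Let $M=\sum_i m_i$, so that $|Y|=M+1$, and set
$$k=M+2.$$

For each main room, we form an \emph{outer clique} on the outer vertices of its cells and of the relay rooms attached to its cells. For this purpose only, the toll counts as a cell of the first main room. The outer cliques partition $Y$, and each contains the outer vertices of four exit doors.

Finally, we add a grid $\Gamma$ with $k$ rows and $k+2$ columns. Each outer vertex is joined to the first vertex of its own row, which leaves one row unused. This completes the graph $G$.

A main room has at most eight cells, a cell takes part in at most three relays, and a literal occurs at most twice. So the degrees of $G$ are bounded by an absolute constant $\Delta_0$. Moreover, $k$ is linear in the size of the formula, and $G$ has $O(k^2)$ vertices. The set $X\cup Y$ induces a connected subgraph, because the first relay reaches every main room, and every other room is attached to a cell.

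The intended behavior is as follows. Once the rooms are clear, each pair of partners ties up one searcher. Both remaining searchers are needed to clear a room. As soon as a late cell is used, one of them must stay on the toll, so a room that is lost cannot be cleared again while the machine is running. The other one operates the slots.

\subsection*{Covers}

A \emph{cover} is a set of $k$ vertices of $G$ meeting every edge of $H$. It contains a vertex from each of the $M$ pairs of partners, and only two further vertices.

\begin{lemma}\label{l:relay}
Let $S$ be a cover, and consider a relay from $w_1,\dots,w_p$ to $w_{p+1},\dots,w_q$. If $X_{w_h}\not\subseteq S$ for some $h>p$, then $Y_{w_1},\dots,Y_{w_p}\subseteq S$.
\end{lemma}
\begin{proof}
The outer vertices of the three links of $L_h$ are in $S$. At most two links have both vertices in $S$, so some link of $L_h$ has its inner vertex outside $S$. By repeating the argument, the same holds for $L_{h-1},\dots,L_1$. For $h'\leqslant p$, this inner vertex of $L_{h'}$ is adjacent to all of $Y_{w_{h'}}$.
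\end{proof}

A cover is \emph{tight} if it contains $y_0$, the outer vertex of the entrance door of every main room, and the inner vertex of every exit door.

In a tight cover $S$, every slot $g$ has $X_g\subseteq S$ or $Y_g\subseteq S$. It cannot have both, as this would require $M+3$ vertices. We call $g$ \emph{closed} in the first case and \emph{open} in the second. For a main room $i$, let $\varepsilon_i$ count the vertices of $S\cap K_i$ that are private, belong to the entrance door, or belong to an open slot. Then
\begin{equation}\label{e:count}
|S\cap K_i|=2\cdot(\text{number of closed slots in room } i)+4+\varepsilon_i .
\end{equation}
Apart from the vertices counted by the $\varepsilon_i$, the set $S$ contains $y_0$ and a vertex of each pair of partners. Hence $\sum_i\varepsilon_i\leqslant 1$.

\begin{lemma}\label{l:tight}
A slide between two tight covers does exactly one of the following:
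\begin{itemize}
\item it opens one slot $g$, of room $i$ say, goes from $X_g$ to $Y_g$, and raises $\varepsilon_i$ from $0$ to $1$;
\item it closes one slot $g$, of room $i$ say, goes from $Y_g$ to $X_g$, and lowers $\varepsilon_i$ from $1$ to $0$;
\item it changes no slot and no $\varepsilon_i$.
\end{itemize}
In particular, the number $\kappa_i$ of open slots of room $i$ minus $\varepsilon_i$ is unchanged.
\end{lemma}
\begin{proof}
If $g$ opens, then $X_g$ loses a searcher and $Y_g$ gains one. So the slide goes from $X_g$ to $Y_g$, no other slot changes, and $\varepsilon_i$ increases by one by~\eqref{e:count}. Closing is the reverse slide.

Now suppose that the slide leads from $S$ to $S'$ and changes no slot. By~\eqref{e:count}, it suffices to show that no searcher enters or leaves a main room. Assume otherwise. After exchanging $S$ and $S'$ if necessary, the slide goes from some $x\in K_i$ to some $y\in Y$, so $y\notin S$ and $x\notin S'$. By tightness, $x$ is not in an exit door. It is not in the entrance door either, since its only neighbor in $Y$ would then be in $S$. Hence $x\in X_g$ for a slot $g$, which is open in $S'$ and therefore in $S$. As $x\in S$, the other inner vertex $x'$ of $g$ is not in $S$. But $x$ and $x'$ have the same neighbors in $Y$, so $S$ misses the edge $x'y$, a contradiction.
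\end{proof}

\subsection*{The role of the grid}

The next lemma finds a moment when the last room is cleared and the grid is still contaminated.

\begin{lemma}\label{l:grid}
We have $\xs(G)\geqslant k$. Moreover, given a sweep with $k$ searchers, either in the sweep or in its reversal there are times $b<e$ such that:
\begin{enumerate}
\item[(i)] $X$ has no contaminated vertex during $[b,e]$, and $S_e\subseteq\Gamma$;
\item[(ii)] at time $b$, some $K_j$ contains at least $m_j+2$ searchers, and some column of $\Gamma$ is entirely contaminated.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a sweep with at most $k$ searchers, and call a time \emph{deep} if $k$ searchers are in $\Gamma$. At a deep time, the connected set $X\cup Y$ is unoccupied, so it is all clear or all contaminated. At any other time some row is unoccupied. This row meets every unoccupied column, so all unoccupied columns have the same status, which we call the status of the grid. Two consecutive placements together use at most $k+1$ vertices, so some column is unoccupied in both. Hence:
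\begin{equation}\label{e:grid}
\text{through consecutive non-deep times, a contaminated grid stays contaminated.}
\end{equation}
With fewer than $k$ searchers no time is deep, and~\eqref{e:grid} contradicts $R_T=\emptyset$. Thus $\xs(G)\geqslant k$.

Now let there be $k$ searchers. Since $|X|>k$, the set $X$ always has an unoccupied vertex. Let $e$ be the first time that is deep or equal to $T$, and at which $X$ has no contaminated vertex. Let $e'$ be the last time before $e$ that is deep or equal to $0$, and at which $X$ has no clear vertex. No time strictly between $e'$ and $e$ is deep. Let $b$ be least such that $X$ has no contaminated vertex during $[b,e]$, and let $b'$ be greatest such that $X$ has no clear vertex during $[e',b']$. Then $e'\leqslant b'<b\leqslant e$.

At time $b-1$ the set $X$ has exactly one contaminated vertex, which the next slide occupies. All other vertices of its clique $K_j$ must be occupied at time $b-1$. So at time $b$ this clique holds at least $|K_j|-1=m_j+2$ searchers, and $b$ is not deep. The same argument applies to $b'$ in the reversal, so $b'$ is not deep either.

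By~\eqref{e:grid} on $[b',b]$, the grid is contaminated at time $b$ or clear at time $b'$. In the second case we pass to the reversal, where $b'$ and $e'$ take the roles of $b$ and $e$. So assume the first case, which gives (ii). If $e$ were not deep, then $e=T$, and~\eqref{e:grid} on $[b,T]$ would contradict $R_T=\emptyset$. Hence $e$ is deep, $b<e$, and (i) holds.
\end{proof}

\subsection*{Reduction}

\begin{theorem}\label{t:main}
\textsc{Exclusive Search} is \PSPACE-complete, even for graphs of maximum degree at most $\Delta_0$.
\end{theorem}
\begin{proof}
Membership was noted in Section~\ref{s:model}, and $G$ is computable in polynomial time. By Lemmas~\ref{l:sweep} and~\ref{l:grid}, it suffices to show that $G$ has a sweep with exactly $k$ searchers if and only if $\dist(\alpha,\beta)<\infty$.

\paragraph{Positive instances.}
Let $\dist(\alpha,\beta)<\infty$. We build a sweep in three stages.

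\emph{Clearing the rooms.}
Suppose that in the first $i-1$ rooms all inner vertices are occupied and all private vertices are clear, and that no other vertex is clear. For $i=1$, any initial placement will do. Deleting $K_1,\dots,K_{i-1}$ leaves a connected graph, none of whose vertices is clear or has a clear neighbor. By Observation~\ref{o:shift}, its searchers can be rearranged freely, and there are at least $m_i+2$ of them. Occupy all of $K_i$ except one private vertex, and then slide onto it from another private vertex. The vacated vertex is clear.

Let $x$ and $y$ be the inner and outer vertices of the entrance door of room $i$. The only neighbor of $x$ outside $K_i$ is $y$. We do the following twice: rearrange the searchers outside $K_1,\dots,K_i$ so that $y$ is unoccupied, slide from $x$ to $y$, and slide from a private vertex to $x$. The last two slides leave clear vertices behind. Our assumption now holds for $i$ rooms.

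When all rooms are done, two searchers are in $Y\cup\Gamma$. We put one of them on $y_0$.

\emph{Operating the machine.}
In this stage every placement is a cover. We declare the unoccupied vertices of $X$ clear and all other unoccupied vertices contaminated, so every slide between covers is a legal step.

An \emph{ideal} is a set $A$ of cells that contains the toll and every cell preceding one of its members. The set
$$S(A)=\bigcup_{c\in A}Y_c\ \cup\ \bigcup_{c\notin A}X_c$$
has $k-1$ vertices and meets every edge of $H$. We write $\conf{A}{i}$ for a placement consisting of $S(A)$ and a \emph{spare} searcher in $K_i$, and $\conf{A}{\out}$ if the spare is in $Y\cup\Gamma$. The exact position of the spare is immaterial, because both $K_i\setminus S(A)$ and $(Y\cup\Gamma)\setminus S(A)$ are connected.

Let $c\notin A$ be a cell of room $i$ such that $A$ and $A+c$ are ideals. The following transitions are possible in both directions.
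\begin{enumerate}
\item[(a)] Between $\conf{A}{\out}$ and $\conf{A+c}{i}$. Put the spare on $Y_c$. If $c$ is a door, we are done. If $c$ is a slot, slide from $X_c$ to the other vertex of $Y_c$.
\item[(b)] If $c$ is a door, between $\conf{A}{p}$ and $\conf{A+c}{p}$, for any location $p$. Park the spare on a private vertex or in the grid, and slide along the door.
\item[(c)] If $c$ is a door, between $\conf{A}{i}$ and $\conf{A}{\out}$. Combine (b) and (a).
\end{enumerate}
Starting from the ideal that contains only the toll, with the spare outside, we proceed as follows.
\begin{enumerate}
\item Add the slots of $\sigma$ by (a), variables before clauses. After each one, bring the spare out through the entrance door by (c).
\item Add the entrance doors of the main rooms, and then the links of the first relay in order, by (b).
\item Follow a sequence of switches from $\sigma$ to $\tau$, given by Lemma~\ref{l:select}. To replace $g$ with $g'$ in room $i$, use (a) twice:
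$$\conf{A}{\out}\ \to\ \conf{A+g'}{i}\ \to\ \conf{A+g'-g}{\out}.$$
These are ideals, because the old and new sets of slots are selections and all links of the first relay are in $A$.
\item Add the links of the second relay, then $z$, then the links of the third relay. Now every exit door has all its predecessors in the ideal, so the spare can come out by (c).
\item Add the remaining slots, variables before clauses, bringing the spare out through an exit door each time. Then add the remaining doors.
\end{enumerate}

\emph{Clearing the grid.}
Now $Y$ is fully occupied and $X$ is clear. Move the spare to the first vertex of the unused row. Slide the searchers of $Y$, one at a time, into their rows, and then advance them through the grid one column at a time. No vacated vertex has a contaminated neighbor, so we declare it clear. When the last column is occupied, no contaminated vertex is left.

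\paragraph{Negative instances.}
Suppose that $G$ has a sweep with $k$ searchers. Take $b$, $e$ and $j$ from Lemma~\ref{l:grid}, reversing the sweep if necessary. We will extract a sequence of switches from $\sigma$ to $\tau$.

\emph{The state at time $b$.}
The \emph{track} of an outer vertex $y$ is the path formed by its partner (if any), $y$ itself, and its row. The tracks are disjoint, and at time $b$ each contains a contaminated vertex. Any path from a vertex that is not contaminated to a contaminated one contains a searcher. So each of the $M-m_j$ tracks that begin in a room other than $j$ contains a searcher. Together with the $m_j+2$ searchers in $K_j$, these account for all $k$.

Let $y$ be an outer vertex that is not contaminated. Its track has a searcher on $y$ or beyond. By the above count, it is one of those $M-m_j$ tracks, and it has no second searcher. Therefore:
\begin{equation}\label{e:partner}
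\text{at time $b$, every outer vertex that is not contaminated has a clear partner.}
\end{equation}
In particular, $y_0$ is contaminated. Suppose that some late cell had a clear inner vertex. The outer vertices of the links preceding it in the first relay would not be contaminated, so by~\eqref{e:partner} the inner vertices of those links would be clear. Continuing backwards along the relay, we would find a clear neighbor of $y_0$, which is impossible. So at time $b$ all inner vertices of late cells are occupied. By~\eqref{e:partner}, all their outer vertices are contaminated.

\emph{The placements are covers.}
Let $f$ be the first time after $b$ at which $X_z$ is not fully occupied. Since $S_e\subseteq\Gamma$, we have $f\leqslant e$. We claim that $Y$ has no clear vertex during $[b,f]$. As $X$ has no contaminated vertex in this interval, each $S_t$ is then a cover.

The claim holds at time $b$, because every outer clique contains the contaminated outer vertex of an exit door. Assume it at some time $t<f$. If the inner vertex of an exit door were unoccupied, Lemma~\ref{l:relay} for the first and third relays would give $\{y_0\}\cup Y_z\subseteq S_t$. Since also $X_z\subseteq S_t$, this would require $M+3$ searchers. So the inner vertices of all exit doors are occupied, and at most two of their outer vertices are. Every outer clique thus has at least two contaminated vertices. One of them is still contaminated at time $t+1$, so the clique has no clear vertex at that time. This proves the claim.

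We have also shown that the inner vertices of the exit doors are occupied during $[b,f-1]$. They are still occupied at time $f$, because the last slide vacates a vertex of $X_z$.

\emph{Serialization.}
Let $d$ be the last time in $[b,f]$ at which all inner vertices of late cells are occupied, so that $b\leqslant d<f$. By Lemma~\ref{l:relay} for the first relay, $S_t$ is a tight cover throughout $[d+1,f]$. By Lemma~\ref{l:tight}, each $\kappa_i$ is constant on this interval.

At time $d+1$, exactly one inner vertex of a late cell is unoccupied, and by tightness it lies in a slot $g^*$. This slot is open, and its other inner vertex gives $\varepsilon_i=1$ in its room. All other open slots belong to $\sigma$. Hence $\kappa_i\leqslant 1$ for every main room.

At time $f$, the slot $z$ is open and exactly one of its inner vertices is occupied. So $\varepsilon_i=1$ in its room, and $\varepsilon_i=0$ in the others. By Lemma~\ref{l:relay} for the second relay, all slots of $\tau$ are open. Hence $\kappa_i\geqslant 1$ for every main room.

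It follows that $\kappa_i=1$ for all $i$, and that the set of open slots is $\sigma+g^*$ at time $d+1$ and $\tau+z$ at time $f$. If $d+1=f$, then $\sigma=\tau$ and we are done. Otherwise, recall that $\sum_i\varepsilon_i\leqslant 1$. By Lemma~\ref{l:tight}, closings and openings alternate. The first is a closing in the room of $g^*$, every later closing is in the same room as the preceding opening, and the last change is the opening of $z$.

Right after a closing, all $\varepsilon_i$ vanish, so exactly one slot per main room is open, and $z$ is closed. If $(C,\ell)$ is open, then it has an unoccupied inner vertex, so $Y_\ell$ is occupied and $\ell$ is open. The open slots therefore form a selection. Each of these selections arises by a switch from the previous one, the first from $\sigma$, and the last one is $\tau$. By Lemma~\ref{l:select},
\begin{equation}\label{e:length}
\dist(\alpha,\beta)\ \leqslant\ \text{number of closings during } [d+1,f].
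\end{equation}
In particular, the distance is finite.
\end{proof}

\section{Long strategies and small degrees}\label{s:cons}

\begin{summary}
We show, with no complexity assumption, that optimal strategies may need exponentially many recontaminations. Then we show that degree three is not enough for our hardness result.
\end{summary}

\subsection*{Exponential recontamination}

Formulas with exponentially distant solutions are well known~\cite{GKMP}. We need a sparse one of linear size, which we obtain from the Chinese rings puzzle.

\begin{theorem}\label{t:long}
For every $n$, there is a graph $G$ with $O(n^2)$ vertices, maximum degree at most $\Delta_0$ and $\xs(G)=\Theta(n)$, in which every winning strategy with $\xs(G)$ searchers has at least $2^n-1$ slides that recontaminate an edge.
\end{theorem}
\begin{proof}
Take variables $p_i,q_i,u_i,v_i$ for $1\leqslant i\leqslant n$, and the clauses
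$$q_i\to p_i,\qquad p_i\to(q_i\vee u_i),\qquad u_i\to q_{i-1},\qquad u_i\to v_{i-2},\qquad v_i\to v_{i-1},\qquad v_i\to\neg p_i,$$
omitting those with an index below $1$. This formula is sparse. Let $\alpha$ make all variables false, and let $\beta$ make only $p_n$ and $q_n$ true.

When $q_i$ is flipped, $p_i$ and $u_i$ must be true. So either $i=1$, or $q_{i-1}$ is true and $q_1,\dots,q_{i-2}$ are false. Conversely, suppose that this condition holds, that $p=q$, and that all of $u$ and $v$ is false. We can set $v_1,\dots,v_{i-2},u_i$ in this order, flip both $p_i$ and $q_i$ (keeping $q_i\to p_i$ true), and reset $u_i,v_{i-2},\dots,v_1$. Thus $q$ obeys the rules of the Chinese rings, whose moves join consecutive words of the reflected Gray code. The vectors $q$ of $\alpha$ and $\beta$ are the first and last words of that code, so $2^n-1\leqslant\dist(\alpha,\beta)<\infty$.

For the corresponding graph we have $\xs(G)=k=\Theta(n)$. Apply the second half of the proof of Theorem~\ref{t:main} to the true states of an optimal strategy. By~\eqref{e:length}, there are at least $2^n-1$ closings. If the sweep was not reversed, closing $g$ vacates a vertex of the fully occupied set $Y_g$ while $Y$ has no clear vertex. This recontaminates the edge inside $Y_g$. If the sweep was reversed, the actual slide vacates a vertex of the fully occupied set $X_g$ while $X$ has no clear vertex. This recontaminates the edge inside $X_g$.
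\end{proof}

\subsection*{Maximum degree three}

Our construction relies on guards that a single spare searcher cannot get past. No such guard exists at a vertex of degree three. Simulations of this kind are used in~\cite{BBN,MNP} to compare exclusive and classic searching, and we include the short argument for completeness.

\begin{proposition}\label{p:cubic}
If $G$ has maximum degree at most three, then $\xs(G)$ equals the mixed search number of $G$. Hence \textsc{Exclusive Search} is \NP-complete for these graphs.
\end{proposition}
\begin{proof}
Every exclusive strategy is a mixed strategy. Conversely, let $(S_t,R_t,B_t)$ be the states of an optimal mixed strategy, with $k$ searchers. We maintain an exclusive placement $S\supseteq S_t$ of size $k$ whose contaminated set is contained in $R_t$.

If $S_{t+1}\subseteq S$, we do nothing. Otherwise $S_{t+1}$ has one vertex $v\notin S$. If the mixed move is a slide that vacates a vertex, we copy it. In the remaining case $S_{t+1}=S_t\cup\{v\}$, so there is some $u\in S\setminus S_t$. Let $S^-=S\setminus\{u\}$. We must bring the additional searcher from $u$ to $v$.

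Split a path from $u$ to $v$ into pieces $w,s_1,\dots,s_r,w'$, with $w,w'\notin S^-$ and $s_1,\dots,s_r\in S^-$. Along each piece, slide from $s_r$ to $w'$, then from $s_{r-1}$ to $s_r$, and so on, ending with the searcher on $w$. While $s_h$ is unoccupied, both its neighbors on the path are occupied, so it has at most one unoccupied neighbor. Give $s_h$ the status of that neighbor, if there is one, and give all other unoccupied vertices their status at time $t$. All these steps are legal, so the invariant is preserved, as in Lemma~\ref{l:sweep}.

Mixed searching is in \NP{} by monotonicity~\cite{BS}, and \NP-hardness is proved in~\cite{MNP}.
\end{proof}

\section*{Conclusions}

\subsection*{Summary}

Forbidding searchers to jump or to share a vertex changes the search number of a graph of bounded degree by only a constant factor. Yet it raises the complexity of the problem from \NP{} to \PSPACE, and it can force exponentially many recontaminations. Table~\ref{tab} collects the results.

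\begin{table}[h]
\centering
\caption{Complexity of \textsc{Exclusive Search}.}\label{tab}
\medskip
\begin{tabular}{l|l|l}
\textbf{Graphs} & \textbf{Previously} & \textbf{Now}\\
\hline
Trees & polynomial~\cite{BBN} & polynomial\\
Maximum degree $3$ & \NP-hard~\cite{MNP} & \NP-complete\\
Maximum degree $\Delta_0$ & \NP-hard & \PSPACE-complete\\
General & \NP-hard & \PSPACE-complete
\end{tabular}
\end{table}

\subsection*{Open problems}

\begin{itemize}
\item We made no attempt to minimize $\Delta_0$. A guard of degree four can already block a single searcher. Is the problem \PSPACE-complete for maximum degree four?
\item Our graphs are far from planar, since every outer vertex needs its own route to the grid. The planar case remains open.
\item Our reduction uses an unbounded number of searchers. Is the problem fixed-parameter tractable in $k$?
\end{itemize}

\end{document}
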